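\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\spec}{\operatorname{Spec}}

\begin{document}

\title{Homotopy types of normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Which finite complexes are homotopy equivalent to a normal complex
algebraic variety? We answer this for simply connected complexes: all
of them are.

\begin{thm}\label{affine.thm}
Every simply connected, finite CW complex $K$ is homotopy equivalent to
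a normal, irreducible, affine variety $X$. One can choose $X$ to be
rational, defined over $\QQ$, and such that $\dim\sing X\leq \dim K$.
\end{thm}

A projective variety always carries the powers of an ample class.
Once these are added, every simply connected complex occurs in any
given range of degrees.

\begin{thm}\label{proj.thm}
Let $K$ be a simply connected, finite CW complex and $k\geq 1$.
There are a normal, irreducible, projective variety $X$, a closed
algebraic subset $B\subset X$ and $k$-connected maps
$$
X\hookleftarrow B\longrightarrow K\times \CC\PP^\infty .
$$
Moreover, the pull-back of $\OO(1)$ from $\CC\PP^\infty$ is,
topologically, the restriction of an ample line bundle $L$ on $X$.
\end{thm}

Passing to circle bundles, we see that the link of the vertex of the
normal cone $\spec\bigoplus_j H^0(X,L^j)$ has the same Postnikov
$(k-1)$-type as $K$.

Two natural strengthenings of Theorem \ref{affine.thm} are false.

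\begin{prop}\label{limits.prop}{\ }
\begin{enumerate}
\item There is a finite complex with fundamental group $\ZZ$ that is not
homotopy equivalent to a normal variety.
\item There is a simply connected, finite complex that is not homotopy
equivalent to a variety with at most isolated singularities.
\end{enumerate}
\end{prop}

\begin{say}[Earlier results]
Morgan \cite{morgan} showed that the homotopy types of smooth varieties
are special, even the simply connected ones: their minimal models
have a grading by positive weights. In particular, ``normal'' can not
be replaced by ``smooth'' in Theorem \ref{affine.thm}. At the other
extreme, every finite complex is homotopy equivalent to a reducible
algebraic set, a union of affine spaces (\ref{models.say}). Answering a
question of Toledo, Simpson \cite{simpson} proved that every finitely
presented group is the fundamental group of an irreducible projective
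variety. The loops in these examples jump between local branches, so
the varieties are not normal.

The known results place normal varieties close to the smooth ones.
Arapura, Dimca and Hain \cite{adh} proved, as stated earlier by
Deligne, that Morgan's restrictions on the fundamental group hold for
normal varieties. They also extended the restrictions on the degree 1
jump loci. Chataur and Cirici \cite{cc} proved formality for normal
projective surfaces and for several classes of projective varieties
with normal isolated singularities. As far as we know, it was open
whether normality restricts simply connected homotopy types at all.

Our method is closest to the one Koll\'ar uses to construct
singularities \cite{k-new}: put a prescribed reducible scheme into a
general complete intersection, then contract it to a point. This yields
links with arbitrary fundamental group \cite{kk} and resolutions whose
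dual complex has arbitrary connected homotopy type \cite{k-links}.
Those results concern a neighborhood of one point. To control a whole
variety, we contract a reducible set $A$ onto a model $B$ of $K$, and
we choose $A$ to be a deformation retract of the ambient variety. The
map $A\to B$ imitates the path space fibration of $K$. Normality asks
for its fibers to be connected, and the loop space of $K$ is connected
exactly when $\pi_1(K)=1$.
\end{say}

\begin{say}[Conventions]\label{conv.say}
Varieties are complex and irreducible, while algebraic sets may be
reducible. Both carry the Euclidean topology. An algebraic set can be
triangulated compatibly with a closed algebraic subset. Thus the
inclusion of such a subset is a cofibration, and if the inclusion is a
homotopy equivalence, then the subset is a strong deformation retract.

A map is {\it $k$-connected} if, for all base points, it is bijective on
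$\pi_i$ for $i<k$ and surjective on $\pi_k$. For our spaces,
$\infty$-connected maps are homotopy equivalences. We use the
{\it gluing lemma} \cite[Sec.6.7]{tomdieck}: a map between two diagrams
of the form $T_1\leftarrow T_0\hookrightarrow T_2$, where the
inclusions are cofibrations, is $k$-connected on the push-outs if it is
$k$-connected on each $T_i$.
\end{say}

\subsection*{Contractions with prescribed homotopy type}{\ }

We begin with two ways of contracting a given algebraic set inside a
normal variety. The first uses an affine space bundle, as in
Jouanolou's trick \cite{jou}. Here the bundle is chosen so that the set
to be contracted lifts to it.

\begin{prop}\label{affine.contr.prop}
Let $Z$ be a normal affine variety, $A\subsetneq Z\times \PP^s$ a closed
algebraic subset and $B\subset Z$ its image. Assume that
\begin{enumerate}
\item the fibers of $A\to B$ are connected and
\item $A\hookrightarrow Z\times\PP^s$ is a homotopy equivalence.
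\end{enumerate}
Then there is a normal affine variety $X$ that deformation retracts to a
closed algebraic subset $B'$ with a finite, bijective morphism $B'\to B$.
Furthermore, $X\setminus B'$ is a dense open subset of a Zariski locally
trivial affine space bundle over $Z\times \PP^s$.
\end{prop}

Proof. Let $w=(w_0,\dots,w_s)$ be coordinates on $\PP^s$. Choose
$f_1,\dots,f_r\in \OO(Z)[w]$, homogeneous of the same degree $d\geq 1$
in $w$, whose common zero set is $A$. Let $E$ be the vector space of
tuples $u=(u_{ia})$, where $u_{ia}\in\CC^{s+1}$ for $1\leq i\leq r$ and
$0\leq a\leq s$. Define a closed subset
$Y\subset Z\times E\times \PP^s$ by requiring that
$u_{ia}=t_{ia}w$ for some scalars $t_{ia}$, and that
$$
f_i(z,w)=\sum_{a=0}^s t_{ia}w_a^{d+1}\qquad (i=1,\dots,r).
\eqno{(\ref{affine.contr.prop}.3)}
$$
Replacing $w$ by $\lambda w$ divides the $t_{ia}$ by $\lambda$ and
multiplies both sides by $\lambda^d$, so $Y$ is well defined.

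On the chart $w_a=1$, the equations (\ref{affine.contr.prop}.3) express
$t_{1a},\dots,t_{ra}$ in terms of the other variables. Hence
$Y\to Z\times \PP^s$ is a Zariski locally trivial bundle with fiber
$\Af^{rs}$. So $Y$ is a normal variety and $Y\to Z\times\PP^s$ is a
homotopy equivalence. The subset $Y\cap (u=0)$ is a copy of $A$.
By (2), it is a strong deformation retract of $Y$.

The projection $Y\to Z\times E$ is proper, thus its image $X_1$ is an
affine variety. Any nonzero $u_{ia}$ determines the point $[w]$, hence
$\pi:Y\to X_1$ is an isomorphism over $(u\neq 0)$. Over $(u=0)$ it is
the map $A\to B$. By (1), $\pi$ is birational with connected fibers.

Let $X\to X_1$ be the normalization. Since $Y$ is normal, $\pi$ factors
through a surjection $Y\to X$. The fibers of $X\to X_1$ are therefore
finite and connected. Thus $X\to X_1$ is bijective and, being proper,
a homeomorphism. Let $B'$ be the preimage of $B=X_1\cap(u=0)$.

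Finally let $H:Y\times[0,1]\to Y$ be a strong deformation retraction to
$A$. Every fiber of $\pi$ with more than one point lies in $A$, where
$H$ is stationary. So $\pi\circ H$ is constant on the fibers of the
proper surjection $Y\times [0,1]\to X_1\times[0,1]$. It descends to a
deformation retraction of $X_1$ to $B$. \qed
\medskip

For the projective version we take a general complete intersection
through $A$, following \cite{k-new}.

\begin{prop}\label{proj.contr.prop}
Let $A\subset W:=\PP^N\times \PP^s$ be a closed algebraic subset and
$B\subset \PP^N$ its image. Assume that
\begin{enumerate}
\item the fibers of $A\to B$ are connected,
\item $A\hookrightarrow W$ is $k$-connected and
\item $N\geq \max\{k+1,\dim A+2\}$.
\end{enumerate}
Then there are a normal projective variety $X$, a finite morphism
$X\to \PP^N$ and a closed algebraic subset $B'\subset X$, mapping
homeomorphically to $B$, such that $B'\hookrightarrow X$ is $k$-connected.
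\end{prop}

Proof. Let $I_A$ be the ideal sheaf of $A$. Pick $d_0\geq 1$ such that
$I_A(d_0,d_0)$ is globally generated, and set $d:=d_0+N$ and
$V:=H^0\bigl(W,I_A(d,d)\bigr)$. For general $g_1,\dots,g_s\in V$, put
$$
Y_j:=(g_1=\cdots=g_j=0)\quad\mbox{and}\quad Y:=Y_s.
$$
By Bertini's theorem, $Y_j\setminus A$ is smooth of pure dimension
$N+s-j$. Every component of $Y_j$ has dimension $\geq N\geq\dim A+2$.
Thus $Y_j$ is a complete intersection that is smooth in codimension 1,
hence normal.

The Lefschetz theorem \cite[Thm.7.4]{milnor} says that the inclusion of
a hyperplane section into an $n$-dimensional projective variety is
$(n-1)$-connected if the hyperplane contains the singular locus. This
applies successively to each $Y_{j+1}\subset Y_j$, since
$\sing Y_j\subset A\subset Y_{j+1}$. We get that the $Y_j$ are
irreducible and $Y\hookrightarrow W$ is $N$-connected. By (2--3),
$A\hookrightarrow Y$ is $k$-connected.
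\medskip

{\it Claim \ref{proj.contr.prop}.4. The fibers of
$Y\setminus A\to \PP^N$ are finite.}
\medskip

Fix $z\in\PP^N$ and set $U_z:=(\{z\}\times\PP^s)\setminus A$. Let
$T\subset U_z$ be a subvariety of positive dimension. Choose a section
$g$ of $I_A(d_0,d_0)$ that is nonzero on $T$, and sections $a,b$ of
$\OO(1,1)$ whose ratio is not constant on $T$. The sections
$ga^ib^{N-i}$, for $0\leq i\leq N$, are linearly independent on $T$. So
vanishing on $T$ is a condition of codimension $>N$ in $V$.

For $0\leq j\leq s$, let $R_j(z)\subset V^j$ be the set of tuples whose
common zero set in $U_z$ has dimension $>s-j$. This is a constructible
condition on $z$ and the tuple, and $R_0(z)=\emptyset$. If
$(g_1,\dots,g_j)\in R_j(z)$ but
$(g_1,\dots,g_{j-1})\notin R_{j-1}(z)$, then $g_j$ vanishes on one of
the finitely many $(s-j+1)$-dimensional components of
$U_z\cap (g_1=\cdots=g_{j-1}=0)$. By induction, $R_j(z)$ has codimension
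$>N$. As $z$ has only $N$ parameters, a general point of $V^s$ lies in
none of the $R_s(z)$. This proves the claim.
\medskip

Let $Y\to X\to \PP^N$ be the Stein factorization. Then $X$ is normal and
projective, and its points are the connected components of the fibers
of $Y\to\PP^N$. By (1) and the claim, these components are the fibers of
$A\to B$ and the single points of $Y\setminus A$. So the image $B'$ of
$A$ maps homeomorphically to $B$, and $X$ is the topological push-out of
$B\leftarrow A\hookrightarrow Y$. Comparing this diagram with
$B\leftarrow A=A$, the gluing lemma shows that $B'\hookrightarrow X$
is $k$-connected. \qed

\subsection*{A finite substitute for the path space}{\ }

From now on $K$ is a finite simplicial complex with a base vertex $v_0$.
Simplices are nonempty, and a simplicial map is called
{\it nondegenerate} if it is injective on every simplex.

\begin{say}[Contractible systems]\label{system.say}
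A {\it contractible system} over $(K,v_0)$ consists of
\begin{enumerate}
\item a finite directed graph $\Gamma$,
\item for each vertex $i$ of $\Gamma$, a finite, contractible, pointed
simplicial complex $C_i$ with a nondegenerate pointed map
$\phi_i:C_i\to K$, and
\item for each arrow $e$ from $i$ to $j$, a pointed simplicial map
$e:C_i\to C_j$ such that $\phi_j\circ e=\phi_i$.
\end{enumerate}
The maps $e$ are automatically nondegenerate.

Each simplex $\sigma$ of $K$ determines a graph $\Gamma_\sigma$. Its
vertices are the pairs $(i,\tau)$, where $\tau$ is a simplex of $C_i$
with $\phi_i(\tau)=\sigma$. Every arrow $e$ from $i$ to $j$ gives an
edge between $(i,\tau)$ and $(j,e(\tau))$.
\end{say}

The next lemma is the only place where $\pi_1(K)=1$ is used.

\begin{lem}\label{system.lem}
If $K$ is simply connected, then there is a contractible system over
$(K,v_0)$ such that every $\Gamma_\sigma$ is nonempty and connected.
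\end{lem}

Proof. A {\it path} of length $n\geq 0$ is a sequence of vertices
$p=(u_0,\dots,u_n)$ such that each $\{u_j,u_{j+1}\}$ is an edge. It is
{\it based} if $u_0=v_0$. We write $p\cdot q$ for concatenation and
$p\cdot v$ for $(u_0,\dots,u_n,v)$. Consider the following {\it moves.}
\begin{enumerate}
\item[(a)] Replace $u_j$ by $u_j,x,u_j$, where $\rho:=\{u_j,x\}$ is an edge.
\item[(b)] Replace $u_j,u_{j+1}$ by $u_j,x,u_{j+1}$, where
$\rho:=\{u_j,x,u_{j+1}\}$ is a 2-simplex.
\end{enumerate}
By the edge-path description of $\pi_1$ \cite[Sec.3.6]{spanier}, any two
based paths with the same endpoint are joined by a chain of moves and
their inverses.
\medskip

{\it Step 1. A finite set of paths.}
For each vertex $v$ fix a based path $p_v$ ending at $v$, with $p_{v_0}$
of length $0$. For each ordered edge $(u,v)$ fix a chain joining
$p_u\cdot v$ to $p_v$. Let $\mathcal H$ consist of the $p_v$ and of all
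the paths in these chains, and let $\ell$ be their maximal length. Set
$$
\mathcal P:=\{h\cdot q:\ h\in \mathcal H,\ q
\mbox{ a path of length $\leq \ell$ starting at the end of $h$}\}.
$$
This finite set contains $\mathcal H$ and has two further properties.
\begin{enumerate}
\item Initial segments of paths in $\mathcal P$ are in $\mathcal P$.
\item Every path in $\mathcal P$ that ends at $v$ is joined to $p_v$ by
a chain inside $\mathcal P$.
\end{enumerate}
Indeed, an initial segment of $h\cdot q$ is either of the form
$h\cdot q'$, or it is a based path $q''=p_{v_0}\cdot q''$ of length
$\leq \ell$. This gives (1).

We prove (2) by induction on the length of $q$. Let $u$ be the endpoint
of $h$. Then $h$ is joined to $p_u$ inside $\mathcal H$, so $h\cdot q$ is
joined to $p_u\cdot q$ inside $\mathcal P$. If $q$ has length $0$, we are
done. Otherwise $p_u\cdot q=(p_u\cdot u')\cdot q'$, where
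$p_u\cdot u'\in\mathcal H$ and $q'$ is shorter than $q$.
\medskip

{\it Step 2. The complexes.}
Let $p=(u_0,\dots,u_n)\in\mathcal P$ and let $\sigma$ be a simplex
containing $u_n$. Take a segment with vertices $0,\dots,n$ and a disjoint
copy of $\sigma$, and identify $n$ with the vertex $u_n$ of this copy.
Call the result $L(p,\sigma)$, and call the copy of $\sigma$ its
{\it head.} The base point is $0$. The map to $K$ sends $j$ to $u_j$
and the head to $\sigma$.

If $p'\in \mathcal P$ arises from $p$ by a move, attach a copy of
$\rho$ to $L(p,\sigma)$, at the vertex $j$ in case (a) and along the edge
$\{j,j+1\}$ in case (b). Call the result $D(p,p',\sigma)$. There are
pointed maps over $K$
$$
L(p,\sigma)\longrightarrow D(p,p',\sigma)\longleftarrow L(p',\sigma)
\eqno{(\ref{system.lem}.3)}
$$
under which the two heads have the same image. In case (a), the second
map folds two consecutive edges onto the copy of $\rho$.

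Let the $C_i$ be all the $L(p,\sigma)$ and $D(p,p',\sigma)$. They are
contractible and their maps to $K$ are nondegenerate. As arrows, take
all pointed simplicial maps over $K$ between them. Every $\Gamma_\sigma$
is nonempty, since it contains the head of $L(p_v,\sigma)$ for
$v\in\sigma$.
\medskip

{\it Step 3. All heads over $\sigma$ lie in one component of
$\Gamma_\sigma$.}
By (2) and (\ref{system.lem}.3), the head of $L(p,\sigma)$ is connected
to the head of $L(p_v,\sigma)$, where $v$ is the endpoint of $p$. Now let
$u\neq v$ be vertices of $\sigma$. There is an arrow
$L(p_u\cdot v,\sigma)\to L(p_u,\sigma)$ that maps head to head and sends
the last edge of the segment to the edge $\{u,v\}$ of the head. Since
$p_u\cdot v$ ends at $v$, the heads of $L(p_u,\sigma)$ and
$L(p_v,\sigma)$ are connected.
\medskip

{\it Step 4. Every vertex $(i,\tau)$ of $\Gamma_\sigma$ is connected to
a head.}
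Let $C_i$ be built on the path $p=(u_0,\dots,u_n)$. Every maximal simplex
of $C_i$ meets the segment. So $\tau$ is a face of a simplex $\tau^+$
containing some $j\in\{0,\dots,n\}$. Set $\sigma^+:=\phi_i(\tau^+)$.
By (1) there is an arrow
$$
L\bigl((u_0,\dots,u_j),\sigma^+\bigr)\longrightarrow C_i
$$
that maps the head to $\tau^+$. Pick $v\in\sigma$. By Step 3, there is a
walk in $\Gamma_{\sigma^+}$ from $(i,\tau^+)$ to the head of
$L(p_v,\sigma^+)$. Replace each simplex of this walk by its unique face
over $\sigma$. We get a walk in $\Gamma_\sigma$ from $(i,\tau)$ to a face
of that head. This face is the image of the head of $L(p_v,\sigma)$
under the inclusion $L(p_v,\sigma)\to L(p_v,\sigma^+)$. \qed

\begin{say}[Two adjustments]\label{adjust.say}
Start with a system as in (\ref{system.lem}). Note that $\Gamma$ is
connected, since the map $\Gamma_{v_0}\to\Gamma$ is onto.

First, replace each arrow $e:C_i\to C_j$ by three arrows
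$C_i\to C'\to C''\to C_j$, where $C',C''$ are new copies of $C_i$, the
first two maps are the identity and the last is $e$. This subdivides
$\Gamma$ and every $\Gamma_\sigma$.

Second, attach a new edge $\{v_0,o\}$ to $K$, with a new vertex $o$.
Likewise attach a new edge with free end $o_i$ to the base point of each
$C_i$, and extend all the maps. No homotopy type changes, and
$\Gamma_\sigma=\Gamma$ for the two new simplices of $K$.

We may thus assume, in addition, that
\begin{enumerate}
\item $\Gamma$ has no loops, and any two of its vertices are joined by
at most one arrow, regardless of direction, and
\item $K$ has a vertex $o$ whose preimage in each $C_i$ is a single
vertex $o_i$.
\end{enumerate}
\end{say}

\subsection*{Construction of the varieties}{\ }

We treat the two theorems together. In the {\it affine case} set $m=0$
and $k=\infty$. In the {\it projective case} fix $m\geq 1$ and set $k=2m$.

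\begin{say}[Linear models of complexes]\label{models.say}
We use the familiar device of replacing simplices by linear spaces;
compare \cite[Sec.12]{simpson} and Kapovich's variant described in
\cite{k-new}.

Let $C$ be a finite simplicial complex and $E(C)$ the space of tuples
$z=(z_v)$, with one vector $z_v\in\CC^{m+1}$ for each vertex $v$. Write
$\supp z:=\{v:z_v\neq 0\}$. In the projective case set
$$
M(C):=\bigl\{[z]\in\PP\bigl(E(C)\bigr):\ \supp z
\mbox{ is a simplex of }C\bigr\},
$$
where $\PP(\ )$ denotes the space of lines. In the affine case set
$$
M(C):=\bigl\{z\in E(C):\ \supp z\mbox{ is a simplex of $C$ and }
\textstyle\sum_v z_v=1\bigr\}.
$$
Here too, a point $z$ is determined by $[z]$. In both cases $M(C)$ is the
union of the linear spaces $M(\tau)$, where $\tau$ runs through the
simplices of $C$.

A nondegenerate map $\phi:C\to C'$ induces a morphism
$\phi_*:M(C)\to M(C')$ by $(\phi_*z)_{v'}=\sum_{\phi(v)=v'}z_v$. It maps
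each $M(\tau)$ isomorphically to $M(\phi(\tau))$, so it is finite, and
$\supp\phi_*z=\phi(\supp z)$.

Let $\mu:M(C)\to C$ send $z$ to the point whose barycentric coordinates
are proportional to $\|z_v\|^2$. Then
\begin{enumerate}
\item in the affine case, $\mu$ is a homotopy equivalence;
\item in the projective case, the map $M(C)\to C\times\CC\PP^\infty$,
given by $\mu$ and a linear inclusion $\PP(E(C))\subset\CC\PP^\infty$, is
$(2m+1)$-connected.
\end{enumerate}
For a simplex this holds because $M(\tau)$ is an affine space,
respectively a projective space of dimension $\geq m$. The general case
follows from the gluing lemma by induction on the number of simplices:
write $C=C'\cup_{\partial\tau}\tau$ for a maximal simplex $\tau$.

For a vertex $v$, the space $M(v)$ is a point, respectively $\PP^m$.
Hence (1--2) imply that
\begin{enumerate}\setcounter{enumi}{2}
\item if $C$ is contractible, then $M(v)\hookrightarrow M(C)$ is
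$k$-connected.
\end{enumerate}
\end{say}

\begin{prop}\label{A.prop}
Let $K$ be simply connected and adjusted as in (\ref{adjust.say}). There
are a projective space $\PP^s$ and a closed algebraic subset
$A\subset M(K)\times \PP^s$ such that
\begin{enumerate}
\item the fibers of $A\to M(K)$ are nonempty and connected,
\item $A$ contains $M(o)\times\PP^s$, and this inclusion is $k$-connected.
\end{enumerate}
\end{prop}

Proof. Take the system given by (\ref{system.lem}--\ref{adjust.say}) and
set $\PP^s:=\PP\bigl(\bigoplus_i E(C_i)\bigr)$. For each vertex $i$ of
$\Gamma$, and each arrow $e$ from $i$ to $j$, define morphisms to
$M(K)\times \PP^s$ by
$$
\begin{array}{ll}
c_i:M(C_i)\to M(K)\times\PP^s, &
z\mapsto \bigl(\phi_{i*}z,\ [z]\bigr),\\[1ex]
c_e:M(C_i)\times\PP^1\to M(K)\times\PP^s, &
\bigl(z,[a:b]\bigr)\mapsto
\bigl(\phi_{i*}z,\ [a z+b\, e_*z]\bigr).
\end{array}
$$
The vectors $z$ and $e_*z$ are nonzero and lie in different summands, so
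$c_e$ is defined everywhere. These morphisms are proper since their
sources are proper over $M(K)$. The union $A_0$ of their images is thus
a closed algebraic subset. Set
$$
A:=A_0\cup\bigl(M(o)\times\PP^s\bigr).
$$

To prove (1), let $x\in M(K)$ have support $\sigma$. If $\sigma=\{o\}$,
the fiber is $\PP^s$. Otherwise it equals the fiber of $A_0$. The
preimages of $x$ in $M(C_i)$ correspond bijectively, by taking supports,
to the simplices of $C_i$ over $\sigma$. For such a preimage $z$, the line
$c_e(\{z\}\times\PP^1)$ passes through $c_i(z)$ and $c_j(e_*z)$. So the
fiber consists of one point for each vertex of $\Gamma_\sigma$ and one
connecting line for each edge. It is nonempty and connected by
(\ref{system.lem}).

For (2), write $i(e)$ for the source of $e$ and consider the diagram
$$
\coprod_i M(C_i)\longleftarrow
\coprod_e M(C_{i(e)})\times\bigl\{[1{:}0],[0{:}1]\bigr\}
\hookrightarrow \coprod_e M(C_{i(e)})\times\PP^1.
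\eqno{(\ref{A.prop}.3)}
$$
The left arrow is the identity over $[1{:}0]$ and $e_*$ over $[0{:}1]$.
The $c_i$ and $c_e$ give a closed, continuous surjection from the
push-out to $A_0$. We check that it is injective. The
$\PP^s$-coordinate of $c_i(z)$ has one nonzero component, which determines
$i$ and $z$. If $ab\neq 0$, the $\PP^s$-coordinate of $c_e(z,[a:b])$ has
exactly two nonzero components. Their positions determine $e$ by
(\ref{adjust.say}.1), and their values then determine $z$ and $[a:b]$.
Thus $A_0$ is the push-out of (\ref{A.prop}.3).

By (\ref{adjust.say}.2), the set
$F:=A_0\cap\bigl(M(o)\times\PP^s\bigr)$ is the push-out of the same
diagram with every $C_i$ replaced by $o_i$. The $C_i$ are contractible,
so $F\hookrightarrow A_0$ is $k$-connected by (\ref{models.say}.3) and the
gluing lemma. Since $A$ is the push-out of
$M(o)\times\PP^s\leftarrow F\hookrightarrow A_0$, one more application of
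the gluing lemma gives (2). \qed

\begin{say}[Proof of Theorem \ref{affine.thm}]\label{affine.proof.say}
We may assume that $\dim K\geq 1$. Replace $K$ by a homotopy equivalent
finite simplicial complex of the same dimension, adjusted as in
(\ref{adjust.say}). Take $A$ as in the affine case of (\ref{A.prop}), and
let $Z$ be the affine space $E(K)$. In
$$
M(o)\times\PP^s\subset A\subset Z\times\PP^s,
$$
the first inclusion and the composite are homotopy equivalences, hence
so is the second inclusion. Now (\ref{affine.contr.prop}) gives a normal
affine variety $X$ homotopy equivalent to $M(K)$, and thus to $K$ by
(\ref{models.say}.1).

The open set $X\setminus B'$ is smooth and rational, and
$\dim B'=\dim M(K)=\dim K$. The set $A$ is defined over $\QQ$, so we can
choose the $f_i$, and hence $X$, to be defined over $\QQ$. \qed
\end{say}

\begin{say}[Proof of Theorem \ref{proj.thm}]
Prepare $K$ as in (\ref{affine.proof.say}). Increasing $k$, we may assume
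that $k=2m$. Take $A$ as in the projective case of (\ref{A.prop}) and
embed $\PP(E(K))$ linearly into $\PP^N$, where
$N\geq\max\{k+1,\dim A+2\}$. In
$$
\PP^m\times\PP^s=M(o)\times\PP^s\subset A\subset \PP^N\times\PP^s,
$$
the first inclusion is $k$-connected and the composite is
$(k+1)$-connected. So the second inclusion is $k$-connected and
(\ref{proj.contr.prop}) applies. We obtain $X$ and a $k$-connected
inclusion $B'\subset X$, where $B'$ is homeomorphic to $M(K)$. The map
$B'\to K\times\CC\PP^\infty$ is given by (\ref{models.say}.2). For $L$,
take the pull-back of $\OO(1)$ by the finite morphism $X\to\PP^N$. \qed
\end{say}

\begin{rem}\label{wedge.rem}
Let $V$ be any normal affine variety and $v\in V$. In
(\ref{affine.proof.say}) we can replace $A\subset Z\times \PP^s$ by
$$
\bigl(V\times M(o)\times\PP^s\bigr)\cup\bigl(\{v\}\times A\bigr)
\subset (V\times Z)\times\PP^s.
$$
The left side deformation retracts to its first term, so
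(\ref{affine.contr.prop}) still applies. Thus the wedge $V\vee K$ is
homotopy equivalent to a normal affine variety for every simply
connected, finite complex $K$.
\end{rem}

\subsection*{Complexes that can not be realized}{\ }

It remains to prove (\ref{limits.prop}). Both parts use Deligne's mixed
Hodge structures \cite{deligne}, in particular that $H^q$ of a smooth
variety has weights $\geq q$.

\begin{say}[Proof of (\ref{limits.prop}.1)]
We adapt a standard argument about Alexander modules. Set
$\Lambda:=\ZZ[t,t^{-1}]$. Let $K$ be obtained from $S^1\vee S^2$ by
attaching a 3-cell along $t-2\in\Lambda=\pi_2(S^1\vee S^2)$. Its universal
cover has
$$
H_2(\tilde K,\ZZ)\cong\Lambda/(t-2)\cong\ZZ[1/2].
$$
Suppose that $K$ is homotopy equivalent to a normal variety $X$, with
smooth locus $U$. Since $\pi_1(U)\to\pi_1(X)$ is onto \cite[Sec.2]{adh},
$H^1(X,\ZZ)$ is a rank 1 sub-Hodge structure of $H^1(U,\ZZ)$. It
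therefore has type $(1,1)$, and a generator is represented by a
logarithmic 1-form $\omega$ with integral periods. Then
$f:=\exp\bigl(2\pi i\int\omega\bigr)$ is an algebraic unit on $U$. By
normality it extends to a morphism $f:X\to\CC^*$, which is an isomorphism
on $\pi_1$.

By \cite[Cor.5.1]{verdier}, $f$ is a topologically locally trivial
fibration outside a finite subset of $\CC^*$. Choose a closed topological
disc $D\subset\CC^*$ with this subset in its interior. Choose a simple
loop $\gamma$ around $0$ that meets $D$ in a single point, and let $F$ be
the fiber over this point. Then $X$ is homotopy equivalent to
$f^{-1}(D\cup\gamma)$. The universal cover $\tilde X$ of the latter is
$F\times\RR$, with one copy of $f^{-1}(D)$ attached along $F\times\{n\}$
for each $n\in\ZZ$. This gives an exact sequence
$$
H_2(F,\ZZ)\to H_2(\tilde X,\ZZ)\to
H_2\bigl(f^{-1}(D),F;\ZZ\bigr)\otimes_{\ZZ}\Lambda .
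$$
Multiplication by $t-2$ is zero on the middle term. It is injective on
the right hand term, as one sees from leading coefficients. So the first
map is onto. This is impossible, since $H_2(F,\ZZ)$ is finitely generated
and $\ZZ[1/2]$ is not. \qed
\end{say}

\begin{say}[Proof of (\ref{limits.prop}.2)]
Arkowitz and Lupton \cite[Exmp.5.2]{al} construct a nontrivial, simply
connected minimal algebra $\mathcal M$ over $\QQ$ whose homotopy
self-equivalences are all homotopic to the identity. It is elliptic, that
is, it is finitely generated and has finite dimensional cohomology. So
it is the minimal model of a simply connected, finite complex $K$, and
$H^*(K,\QQ)$ satisfies Poincar\'e duality \cite[Sec.38]{fht}. As $K$ is not
rationally a point or a sphere, there are classes $\alpha,\beta$ of
positive degree with $\alpha\cup\beta\neq0$.

The automorphisms of $\mathcal M$ form a linear algebraic group over
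$\QQ$. The rational points of its identity component are Zariski dense
and act trivially on cohomology. Hence the self-equivalences of
$\mathcal M\otimes\CC$ act on $H^*(K,\CC)$ through a finite group.

Let $X$ be a variety homotopy equivalent to $K$. By \cite[Sec.9]{navarro}
and \cite[Thm.3.23]{cg}, the complex homotopy type of $X$ is represented
by the $E_1$-term of its multiplicative weight spectral sequence. On this
algebra, $\lambda\in\CC^*$ acts by multiplying the weight $w$ part by
$\lambda^w$. By the previous paragraph, the induced action on cohomology
is trivial. Thus all of $H^*(X,\QQ)$ has weight $0$.

It follows that $\alpha$ vanishes on $X\setminus\sing X$. If $\sing X$
were finite, then $\beta$ would vanish on a neighborhood of $\sing X$.
These two open sets cover $X$, so we would get $\alpha\cup\beta=0$, a
contradiction. \qed
\end{say}

\subsection*{Questions}{\ }

Our construction leaves the following cases undecided.

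\begin{ques}
Is every connected, finite complex with finite fundamental group homotopy
equivalent to a normal variety?
\end{ques}

Comments: One would like to run the construction equivariantly on the
universal cover. However, our $Y$ is homotopy equivalent to a projective
space and retracts to $A$, and we do not see a substitute for this pair
that carries a free action of a given finite group.

\begin{ques}
Can $X$ in Theorem \ref{affine.thm} be chosen Cohen--Macaulay, or
Du~Bois, or factorial?
\end{ques}

Comments: Our $X$ has a resolution whose nontrivial fibers are
configurations of lines and one projective space. The cycles in these
configurations account for the cohomology of $X$. We have no control over
the finer local algebra.

\begin{ques}
Let $K$ be a simply connected, finite complex. Is $K\vee\CC\PP^n$
homotopy equivalent to a normal projective variety for some $n$?
\end{ques}

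Comments: Theorem \ref{proj.thm} controls only a range of degrees. An
exact projective analog of Theorem \ref{affine.thm} would also have to
control the middle cohomology, which is large for the complete
intersections used in (\ref{proj.contr.prop}).

\end{document}
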